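\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref,enumitem}

\setlist{nosep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\odds}{odds}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bE}{{\mathbb{E}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\blank}{{\circ}}
\newcommand{\seen}{{\bullet}}

\title{Sharp temperature dependence of entanglement in quantum spin chains,
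and application to exact state preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
  Consider the Gibbs state, at inverse temperature $\beta$, of a quantum spin chain
  whose nearest neighbour interactions have norm at most one.
  It was recently discovered that this state is an exact mixture of matrix product
  states of bond dimension $\chi$, and even of tensor products over blocks of
  length at most $\ell$, with $\chi$ and $\ell$ independent of the length of the chain.

  We determine how large $\chi$ and $\ell$ must be at low temperature.
  For every sufficiently large fixed local dimension, the worst case values are
  $\chi = \exp(e^{\beta/2 + O(\log \beta)})$ and
  $\ell = \exp(e^{\beta + O(\log \beta)})$.

  In particular, the double exponential in the bound of Bakshi, Choi and
  Pilatowsky-Cameo cannot be removed, and exact preparation of a Gibbs state
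  may require circuits of depth exponential in $\beta$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a chain of \(n\) sites, each carrying a copy of \(\bC^d\), and a Hamiltonian
\(H = \sum_{i=1}^{n-1} h_i\), where \(h_i\) acts on sites \(i\) and \(i+1\) and
\(\|h_i\| \leq 1\). The Gibbs state at inverse temperature \(\beta\) is
\(\rho = e^{-\beta H} / \tr e^{-\beta H}\).

There are many ways to write \(\rho\) as a mixture of pure states. To measure
the entanglement of \(\rho\), one asks how simple these pure states can be made.

\begin{definition}
  \label{defn:main}
  A \emph{decomposition} of an operator \(\rho \geq 0\) is a representation
  \(\rho = \sum_a \ket{\psi_a}\bra{\psi_a}\) as a finite sum.
  \begin{itemize}
    \item The \emph{bond dimension} \(\chi(\rho)\) is the least \(\chi\) such that, in
      some decomposition, each \(\psi_a\) has Schmidt rank at most \(\chi\) across every
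      bond \((i,i+1)\).
    \item The \emph{width} \(\ell(\rho)\) is the least \(\ell\) such that, in some
      decomposition, each \(\psi_a\) is a tensor product over a partition of the chain
      into intervals of at most \(\ell\) sites. The partition may depend on \(a\).
  \end{itemize}
\end{definition}

The first condition says that the \(\psi_a\) are matrix product states. Its version
for a single bond is the Schmidt number of Terhal and Horodecki~\cite{TH00}.
For the width, see W\"olk and G\"uhne~\cite{WG16}.

At high temperature \(\chi(\rho) = \ell(\rho) = 1\), by Bakshi, Liu, Moitra and
Tang~\cite{BLMT24}. Two recent results cover all temperatures. Part~(a) below is due to
Bakshi, Choi and Pilatowsky-Cameo~\cite{BCP26}, and part~(b) to
Pilatowsky-Cameo, Styliaris, Bakshi and Malz~\cite{PSBM26}.

\begin{theorem}
  \label{thm:known}
  Let \(\rho\) be the Gibbs state of a chain of qubits with one term of norm at most
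  one for each interval of \(R\) sites. Then
  \begin{enumerate}[label=(\alph*)]
    \item \(\chi(\rho) \leq \exp(\exp(10 R \max\{1,\beta\}))\),
    \item for fixed \(\beta\) and \(R\), the width \(\ell(\rho)\) is bounded
      independently of \(n\).
  \end{enumerate}
\end{theorem}

This raises the question of the true dependence on temperature.
There are reasons to expect much less than a double exponential.
The mutual information across a bond is \(O(\beta)\)~\cite{WVHC08}, the correlation
length is \(e^{O(\beta)}\)~\cite{KK25}, and a thermal defect should break the chain
once in every \(e^{O(\beta)}\) sites. The double exponential enters the proof of~(a)
through Araki's estimates on imaginary time evolution~\cite{A69}, and could be an
artefact of the method.

We show that it is not, and we find the exact exponents.
Let \(\chi_d(\beta)\) and \(\ell_d(\beta)\) be the suprema of \(\chi(\rho)\) and
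\(\ell(\rho)\) over all \(n\) and all nearest neighbour Hamiltonians as above.

\begin{theorem}
  \label{thm:main}
  Fix \(d \geq 576\). As \(\beta \to \infty\),
  \[
    \log \log \chi_d(\beta) = \frac{\beta}{2} + O(\log \beta)
    \qquad \text{and} \qquad
    \log \log \ell_d(\beta) = \beta + O(\log \beta)
    .
  \]
  The first formula holds already for \(d \geq 14\), and also with the Schmidt number in
  place of the bond dimension. Both upper bounds hold for all \(d \geq 2\).
\end{theorem}

The lower bounds come from explicit translation invariant interactions.
We know of no earlier lower bound of doubly exponential order for either quantity.
On the other side, for nearest neighbour qubit chains the bound \(\exp(e^{20\beta})\)
of Theorem~\ref{thm:known}(a) becomes \(\exp(C \beta^{3/2} e^{\beta/2})\).

\begin{remark}
  Two related lines of work concern different quantities:
  \begin{itemize}
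    \item Kuwahara, Alhambra and Anshu~\cite{KAA21} approximate \(\rho\) within \(\eps\)
      in trace norm, with \(\log \chi\) of order
      \(\max\{\beta^{2/3}, (\beta \log (\beta n / \eps))^{1/2}\}\) up to logarithms.
      Our lower bounds come from a very rare event and do not apply to approximation at
      fixed trace distance. They do survive multiplicative errors,
      see Remark~\ref{rmk:robust}.
    \item Scalet~\cite{S26} proves that two half-chains are separable once a
      long enough interval between them is traced out. We do not estimate
      this length.
  \end{itemize}
\end{remark}

\begin{remark}
  Our examples use the clock of Feynman and Kitaev~\cite{F86,KSV02}. Particles which
  shuttle across a bond were used to build highly entangled ground states by
  Gottesman and Hastings~\cite{GH10} and Irani~\cite{I10}. The new step is to put the
  clock on an energy slope and to condition the Gibbs state on the \emph{top} of the slope.

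  For the upper bounds we follow the scheme of~\cite{BCP26}, where \(e^{-\beta H}\) is
  written as a separable operator conjugated by local operators. We combine it with an
  argument of Contreras-Tejada, Palazuelos and de Vicente on noisy
  networks~\cite{CPV22}, and with a rank estimate of Arad, Kitaev, Landau and
  Vazirani~\cite{AKLV13}. Finiteness of \(\chi\) and \(\ell\) is due
  to~\cite{BCP26,PSBM26}; we give full proofs because we need the exact exponents.
\end{remark}

Section~\ref{sec:results} contains the precise lower and upper bounds.
In Section~\ref{sec:app} we deduce Theorem~\ref{thm:main} and discuss qubit chains and
state preparation. The bounds are proved in Section~\ref{sec:proofs}.

\section{Setup and results}
\label{sec:results}

\subsection{Spin chains}

\emph{Bond} \(i\) joins sites \(i\) and \(i+1\). A \emph{Hamiltonian} is a sum
\(H = \sum_i h_i\) of Hermitian operators, one on each bond, with operator norms
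\(\|h_i\| \leq 1\). If all \(h_i\) are translates of one operator \(h\), we call \(h\)
the \emph{interaction}. For an interval \(I\), we write \(H_I\) for the sum of the terms
supported in \(I\). Logarithms are natural.

\begin{definition}
  The \emph{Schmidt number} \(\SN_i(\rho)\) is the least \(s\) such that \(\rho\) has a
  decomposition into vectors of Schmidt rank at most \(s\) across bond \(i\).
  Set \(\SN(\rho) = \max_i \SN_i(\rho)\).
\end{definition}

Clearly \(\SN(\rho) \leq \chi(\rho)\). We call \(\rho\) \emph{separable} if
\(\ell(\rho) = 1\). None of these notions depends on the normalization of \(\rho\).

\subsection{Bounds on exact decompositions}

\begin{theorem}
  \label{thm:lower}
  There are absolute constants \(c, b_0 > 0\), and for every \(\lambda \in (0,1]\) two
  interactions, with the following property. Suppose that
  \[
    b = \frac{\beta}{1 + 2\lambda} \geq \max \Bigl\{ b_0, \frac{1}{2\lambda} \Bigr\}
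    .
  \]
  Then on all sufficiently long chains:
  \begin{enumerate}[label=(\alph*)]
    \item (Width) For the first interaction, which has \(d = 576\),
      \[
        \log \ell(\rho) \geq c \lambda e^b / b
        .
      \]
    \item (Schmidt number) For the second interaction, which has \(d = 14\),
      \[
        \log \SN(\rho) \geq c ( \lambda e^b / b )^{1/2}
        .
      \]
  \end{enumerate}
\end{theorem}

\begin{theorem}
  \label{thm:upper}
  For every \(d \geq 2\) there is \(C_d > 0\) such that for all \(\beta \geq 1\), all
  \(n\) and all Hamiltonians:
  \begin{enumerate}[label=(\alph*)]
    \item (Width) \(\log \ell(\rho) \leq C_d \, e^\beta\).
    \item (Bond dimension) \(\log \chi(\rho) \leq C_d \, \beta^{3/2} e^{\beta/2}\).
  \end{enumerate}
\end{theorem}

\section{Applications}
\label{sec:app}

\subsection{Sharp exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
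  The upper bounds are given by Theorem~\ref{thm:upper}.
  In Theorem~\ref{thm:lower} take \(\lambda = 1/\beta\), so that
  \(\beta - 2 \leq b \leq \beta\). For large \(\beta\) this gives chains with
  \begin{equation}
    \label{eq:lower}
    \log \ell(\rho) \geq c' \beta^{-2} e^{\beta}
    \qquad \text{and} \qquad
    \log \SN(\rho) \geq c' \beta^{-1} e^{\beta/2}
  \end{equation}
  respectively, where \(c' > 0\) is absolute.

  To increase \(d\), embed the site space in \(\bC^d\) and extend the interaction by zero.
  Projecting each site onto the original space recovers the original Gibbs state, up to
  normalization. By Lemma~\ref{lemma:filter}, the bounds~\eqref{eq:lower} persist.
\end{proof}

In this proof the interaction varies with \(\beta\). Keeping \(\lambda\) small and fixed
instead, we obtain:

\begin{corollary}
  \label{cor:fixed}
  For every \(\eps > 0\) there is an interaction, independent of \(\beta\), such that
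  \(\log \log \ell(\rho) \geq (1-\eps) \beta\) for all large \(\beta\) and all
  \(n \geq n_0(\beta)\). There is another for which
  \(\log \log \SN(\rho) \geq (1-\eps) \beta / 2\).
\end{corollary}

\subsection{Qubit chains}

The double exponential is also unavoidable in the exact setting of
Theorem~\ref{thm:known}.

\begin{corollary}
  For all large \(\beta\), the first bound in~\eqref{eq:lower} holds for some qubit chain
  with \(R = 20\), and the second for some qubit chain with \(R = 8\).
\end{corollary}

\begin{proof}
  For the second bound, enlarge \(\bC^{14}\) to \(\bC^{16}\) and regard each site as four
  qubits. Every old bond is a bond of the new chain. For the first bound we use ten qubits
  per site, ordered as in Remark~\ref{rmk:qubits}.
\end{proof}

\begin{remark}
  We do not know whether the exponents in Theorem~\ref{thm:upper} are attained by
  nearest neighbour chains with small \(d\), such as \(d=2\).
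\end{remark}

\subsection{Exact state preparation}

By~\cite{PSBM26}, at fixed temperature a Gibbs state is an exact mixture of outputs of
circuits whose depth is independent of \(n\). This depth cannot be polynomial in
\(\beta\), even with adaptive measurements.

Fix a bond and start from a product state. Allow arbitrary operations on either side of the
bond, including ancillas and measurements, and unlimited classical communication. Count
only the gates which act on the two sites of the bond together.

\begin{corollary}
  For all large \(\beta\) there are a chain with \(d=14\) and a bond such that every
  protocol which prepares \(\rho\) exactly uses, in the worst case, at least
  \(c'' \beta^{-1} e^{\beta/2}\) gates across this bond. Here \(c'' > 0\) is absolute.
  The same bound holds for the depth of nearest neighbour circuits.
\end{corollary}

\begin{proof}
  Follow the protocol along each sequence of measurement outcomes. An operator on one side
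  does not increase the Schmidt rank, and a gate across the bond multiplies it by at most
  \(d^2\). So \(T\) gates produce a state with Schmidt number at most \(d^{2T}\).
  Now use~\eqref{eq:lower}. A circuit of depth \(T\) has at most \(T\) gates across a bond.
\end{proof}

\section{Proof of Theorems~\ref{thm:lower} and~\ref{thm:upper}}
\label{sec:proofs}

\subsection{Outline of the proof}

For Theorem~\ref{thm:lower}, the steps are:
\begin{enumerate}[label=(\alph*)]
  \item Give each site a control register and a data register. Conditioning on a
    configuration of the controls cannot increase entanglement
    (Subsection~\ref{sec:filters}).
  \item Let a head move along the controls, testing Bell pairs in the data and lowering the
    energy. A failed test stops the head.
  \item Condition on the initial configuration. In imaginary time, a trip down \(k\) steps
    of the slope and back has weight roughly \(e^{2\beta k}/k!^2\), which grows until \(k\)
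    is about \(e^\beta\). Hence failed tests have doubly exponentially small conditional
    probability (Subsection~\ref{sec:clock}).
  \item Test either one pair across each bond, or many pairs across one bond
    (Subsection~\ref{sec:prooflower}). Testing \(q\) pairs across one bond takes about
    \(q^2\) steps, which accounts for the exponent \(\beta/2\).
\end{enumerate}

For Theorem~\ref{thm:upper}, we write \(e^{-\beta H}\) as a separable operator
conjugated by two layers of operators of range \(O(e^\beta)\)
(Subsections~\ref{sec:sep} and~\ref{sec:factor}). Splitting a multiple of the identity off
each factor of the inner layer produces cuts, and bounds the width. Replacing both layers
by polynomials in local Hamiltonians bounds the bond dimension.

\subsection{Filters and Bell pairs}
\label{sec:filters}

\begin{lemma}
  \label{lemma:filter}
  Let \(A = A_1 \otimes \cdots \otimes A_n\), where \(A_i \colon \bC^d \to \bC^{d_i}\)
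  are linear. Passing from \(\rho\) to \(A \rho A^* \neq 0\) does not increase \(\ell\),
  \(\chi\) or \(\SN_i\).
\end{lemma}

\begin{proof}
  Apply \(A\) to each vector of a decomposition. No Schmidt rank increases.
\end{proof}

Let \(\Phi\) be the projection of two qubits onto \((\ket{00} + \ket{11})/\sqrt{2}\).
For an operator \(\tau \geq 0\) and an orthogonal projection \(\Pi\), write
\[
  \odds(\tau, \Pi) = \frac{\tr \tau (1-\Pi)}{\tr \tau \Pi}
  .
\]
The following fact is standard~\cite{TH00}.

\begin{lemma}
  \label{lemma:witness}
  Let \(\Pi\) be the product of the projections \(\Phi\) over \(q\) disjoint pairs of
  qubits, each separated by bond \(i\). If \(\psi\) has Schmidt rank at most \(s\) across
  this bond, then \(\bra{\psi} \Pi \ket{\psi} \leq s 2^{-q} \|\psi\|^2\).
\end{lemma}

\begin{proof}
  Expand \(\psi\) in a product basis of the remaining tensor factors. Each component is a
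  \(2^q \times 2^q\) matrix \(A\) of rank at most \(s\), and contributes
  \(2^{-q} |\tr A|^2 \leq s 2^{-q} \tr A^* A\).
\end{proof}

\subsection{A clock on a slope}
\label{sec:clock}

Let \(0 < \lambda \leq 1\) and \(b \geq 1\), and let \(k, m\) be integers with
\begin{equation}
  \label{eq:km}
  2 \leq k \leq \lambda e^b / 16
  \qquad \text{and} \qquad
  0 \leq m \leq (k-1)/b
  .
\end{equation}
Our clock makes \(m\) level steps and then \(k\) steps downhill.
Put \(g_t = 2 \max\{t-m, 0\}\), and for \(0 \leq u \leq m+k\) define
\[
  J_u = \sum_{t=0}^{u} g_t \ket{t}\bra{t}
  + \lambda \sum_{t=1}^{u} \bigl( \ket{t}\bra{t-1} + \ket{t-1}\bra{t} \bigr),
  \qquad
  f(u) = \bra{0} e^{b J_u} \ket{0}
  .
\]

\begin{proposition}
  \label{prop:clock}
  For \(0 \leq u \leq m+k\),
  \[
    f(u) \leq 3 b e^{4b} \, 8^{-\min\{k,\, m+k-u\}} f(m+k)
    .
  \]
\end{proposition}

\begin{proof}
  Let \(P_u(\theta) = \det(\theta - J_u)\). By Cramer's rule,
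  \(\bra{0} (\theta - J_u)^{-1} \ket{u} = \lambda^u / P_u(\theta)\). For \(u \geq 1\),
  the resolvent identity for \(J_u\) and \(J_{u-1} \oplus g_u\) then gives
  \[
    \bra{0} (\theta - J_u)^{-1} \ket{0} - \bra{0} (\theta - J_{u-1})^{-1} \ket{0}
    = \frac{\lambda^{2u}}{P_{u-1}(\theta) P_u(\theta)}
    .
  \]
  The left side is the Laplace transform of \(f(u) - f(u-1)\) as a function of \(b\).
  If \(\theta_0, \ldots, \theta_{2u}\) are the roots of \(P_{u-1} P_u\), it follows that
  \begin{equation}
    \label{eq:simplex}
    f(u) - f(u-1) = \lambda^{2u} \int \exp \Bigl( \sum_{j=0}^{2u} \theta_j s_j \Bigr)
    \, ds_1 \cdots ds_{2u}
    ,
  \end{equation}
  where the integral is over \(s_j \geq 0\) with \(s_0 + \cdots + s_{2u} = b\).
  In particular \(f\) is increasing.

  The off-diagonal part of each \(J_u\) has norm at most \(2\lambda\). By Weyl's inequality,
  the roots \(\theta_j\) can be matched, within \(2\lambda\), to the list in which \(g_u\)
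  appears once and each of \(g_0, \ldots, g_{u-1}\) appears twice. Substituting this list
  changes~\eqref{eq:simplex} by a factor between \(e^{-2b}\) and \(e^{2b}\).

  Let \(u = m+i\) with \(1 \leq i \leq k\). After the substitution, the right side
  of~\eqref{eq:simplex} equals \(a_i p_i\), where
  \[
    a_i = e^{b g_u} \prod_{t < u} \frac{\lambda^2}{(g_u - g_t)^2}
    = \frac{(\lambda e^b / 2)^{2i}}{i!^2} \Bigl( \frac{\lambda}{2i} \Bigr)^{2m}
    ,
  \]
  and \(p_i\) is the probability that a sum of \(2u\) independent exponential random
  variables, two with rate \(g_u - g_t\) for each \(t<u\), is at most \(b\).
  For \(i=k\) the mean of this sum is
  \[
    \frac{m}{k} + \sum_{t=1}^k \frac{1}{t} \leq 2 + \log k \leq 2 + b - \log 16
    \leq b - \frac12
    ,
  \]
  so \(p_k \geq 1/(2b)\) by Markov's inequality. Also
  \(f(m) \leq e^{b\|J_m\|} \leq e^{2b}\). With \(a_0 = 1\), we obtain
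  \begin{equation}
    \label{eq:fa}
    f(m+k) \geq \frac{e^{-2b} a_k}{2b}
    \qquad \text{and} \qquad
    f(m+i) \leq e^{2b} (a_0 + \cdots + a_i), \quad 0 \leq i \leq k
    .
  \end{equation}

  We claim that \(a_i \leq 8^{-(k-i)} a_k\). For \(i = 0\), \eqref{eq:km} gives
  \(a_k \geq 64^k e^{-2bm} \geq (64/e^2)^k \geq 8^k\).
  For \(1 \leq i \leq k\), convexity gives
  \(\log(k/i) \leq \frac{k-i}{k-1} \log k\), whence \(m \log (k/i) \leq k-i\). Therefore
  \[
    \frac{a_i}{a_k}
    = \Bigl( \frac{k}{i} \Bigr)^{2m} \prod_{t=i+1}^k \Bigl( \frac{2t}{\lambda e^b} \Bigr)^2
    \leq (e^2/64)^{k-i} \leq 8^{-(k-i)}
    .
  \]
  The claim and~\eqref{eq:fa} prove the proposition for \(u \geq m\).
  For \(u < m\) use \(f(u) \leq f(m)\).
\end{proof}

Now attach tests to the steps. Given commuting orthogonal projections
\(\Pi_1, \ldots, \Pi_{m+k}\) on a data space, let
\begin{equation}
  \label{eq:J}
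  \cJ = \sum_{t=0}^{m+k} g_t \ket{t}\bra{t} \otimes 1
  + \lambda \sum_{t=1}^{m+k} \bigl( \ket{t}\bra{t-1} + \ket{t-1}\bra{t} \bigr) \otimes \Pi_t
  .
\end{equation}
Set \(\Pi_{m+k+1} = 0\). On a joint eigenspace where the first vanishing projection is
\(\Pi_{u+1}\), the block of \(\cJ\) containing \(\ket{0}\) is \(J_u\). Hence
\begin{equation}
  \label{eq:tests}
  \bra{0} e^{b \cJ} \ket{0} = \sum_{u=0}^{m+k} f(u) \, \Pi_1 \cdots \Pi_u (1 - \Pi_{u+1})
  .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{sec:prooflower}

A \emph{track} consists, at each site, of a control register with an orthonormal basis of
\emph{symbols}, and a data register. A \emph{rule} is a replacement \(xy \to x'y'\) of two
neighbouring symbols, together with an operator \(O\), \(\|O\| \leq 1\), on the two data
registers. To a list of rules we associate the two-site operator
\[
  K = \sum_{\text{rules}}
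  \bigl( \ket{x'y'}\bra{xy} \otimes O + \ket{xy}\bra{x'y'} \otimes O^* \bigr)
  .
\]
In both lists below, all pairs \(xy\), \(x'y'\) are distinct. So the sum is direct and
\(\|K\| \leq 1\).

One symbol, \(\sy{F}\), is called \emph{fuel}. Let \(Z\) be the diagonal operator on a site
which equals \(1\) if some control register of the site holds \(\sy{F}\), and \(-1\)
otherwise.

Throughout, \(k = \lfloor \lambda e^b / 16 \rfloor\). Statements about large \(b\) are
uniform in \(\lambda \in [1/(2b), 1]\).

\subsubsection{Width}

Take two identical tracks, numbered \(0\) and \(1\). Each has six symbols
\(\blank, \sy{T}, \sy{A}, \bar{\sy{A}}, \sy{F}, \bar{\sy{F}}\), and two data qubits
per site, called \emph{incoming} and \emph{outgoing}. Thus \(d = (6 \cdot 4)^2 = 576\).
The \emph{pair} of a track at bond \(i\) consists of its outgoing qubit at site \(i\) and its
incoming qubit at site \(i+1\). The rules are
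\[
  \sy{T}\sy{A} \to \bar{\sy{A}}\sy{T}
  \qquad \text{and} \qquad
  \sy{T}\sy{F} \to \bar{\sy{F}}\sy{T}
  ,
\]
both with \(O = \Phi\) on the pair at that bond. Let \(K_0, K_1\) be the resulting operators
on the two tracks, and
\[
  h = \frac{1 \otimes Z - \lambda (K_0 + K_1)}{1 + 2\lambda}
  .
\]
Then \(\|h\| \leq 1\).

Let \(m = \lfloor (k-1)/b \rfloor\), \(p = (4/5)^{m/2}\) and
\(N = \lceil p^{-1/2} \rceil\). For large \(b\), \eqref{eq:km} holds and
\begin{equation}
  \label{eq:large}
  \lambda e^b / (32 b) \leq m \leq k/4,
  \qquad
  12 b e^{4b} (4/5)^m \leq p
  .
\end{equation}
Let \(n > Nk + m\). Define a control configuration \(\omega\) as follows. For
\(j = 1, \ldots, N\), write the word \(\sy{T}\sy{A}^m\sy{F}^k\) on track \(j \bmod 2\),
starting at site \((j-1)k+1\). We call it \emph{run} \(j\). Fill the rest with \(\blank\).
Observe that:
\begin{itemize}
  \item runs on the same track are separated by symbols \(\blank\),
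  \item the fuel of run \(j\) occupies sites \((j-1)k+m+2, \ldots, jk+m+1\), so no site has
    fuel on both tracks,
  \item the first \(k\) bonds of the runs together cover the bonds \(1, \ldots, Nk\).
\end{itemize}

Applying the rules forwards and backwards moves the head \(\sy{T}\) of each run through
positions \(t = 0, \ldots, m+k\), and nothing else. In position \(t\) it has removed
\(\max\{t-m,0\}\) symbols \(\sy{F}\), lowering the sum of the terms \(1 \otimes Z\) by \(g_t\).
So the span of these control configurations, tensored with the data space, is invariant under
\(H\), and on it
\[
  -\beta H = \text{const} + b (\cJ_1 + \cdots + \cJ_N)
  .
\]
Here \(\cJ_j\) has the form~\eqref{eq:J}, where \(\Pi_t\) is \(\Phi\) on the \(t\)-th pair of
run \(j\). Different \(\cJ_j\) act on different tensor factors. Therefore the operator
\(\tau = \bra{\omega} \rho \ket{\omega}\) on the data is proportional to the tensor product
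of \(N\) operators \(\tau_j\) of the form~\eqref{eq:tests} and the identity on the unused qubits.

Let \(\Pi^{(j)}\) be the product of \(\Phi\) over the first \(k\) pairs of run \(j\).
On the \(m+k\) pairs of this run, the projection in the \(u\)-th term of~\eqref{eq:tests} has
rank at most \(4^v\), where \(v = m+k-u\), and rank one if \(v=0\). Only the terms with
\(v > m\) contribute to \(\tr \tau_j (1 - \Pi^{(j)})\). Since \(v \leq 5k/4\), we have
\(8^{\min\{k,v\}} \geq 8^{4v/5} \geq 5^v\). By Proposition~\ref{prop:clock}
and~\eqref{eq:large},
\[
  \odds(\tau_j, \Pi^{(j)}) \leq 3 b e^{4b} \sum_{v > m} (4/5)^v \leq p
  .
\]
For \(\Pi = \Pi^{(1)} \cdots \Pi^{(N)}\) it follows that
\begin{equation}
  \label{eq:oddsa}
  \odds(\tau, \Pi) \leq (1+p)^N - 1 \to 0
  \qquad \text{as } b \to \infty
  .
\end{equation}

Suppose that \(\ell(\tau) \leq Nk\). Then \(\tau\) has a decomposition in which each vector
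\(\psi\) is a product across one of the bonds \(1, \ldots, Nk\). The projection \(\Pi\)
contains a factor \(\Phi\) across that bond, so
\(\bra{\psi} \Pi \ket{\psi} \leq \|\psi\|^2/2\) by Lemma~\ref{lemma:witness}.
Summing, we get \(\odds(\tau, \Pi) \geq 1\), which contradicts~\eqref{eq:oddsa} for large \(b\).

By Lemma~\ref{lemma:filter}, \(\ell(\rho) \geq \ell(\tau) \geq N \geq (5/4)^{m/4}\).
With~\eqref{eq:large}, this proves~(a).

\begin{remark}
  \label{rmk:qubits}
  To obtain a qubit chain, store each control register in three qubits. Within a site, put
  the two outgoing qubits first and the two incoming qubits last. Then every cut between
  consecutive qubits of sites \(2, \ldots, Nk\) separates a pair tested by \(\Pi\).
  The same argument shows that the width of the qubit chain is at least \(N\).
\end{remark}

\subsubsection{Schmidt number}

Take one track with one data qubit per site and seven symbols: \(\blank, \seen, \sy{F}\), and
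the \emph{heads} \(\sy{S}, \sy{R}, \sy{T}, \sy{L}\). Thus \(d = 14\). Let \(\Sigma\) swap two
qubits. The rules and their data operators are:
\[
  \begin{array}{lllclll}
    (1) & \blank\sy{S} \to \blank\sy{R}, & 1;      & \qquad &
    (5) & \seen\sy{L} \to \sy{L}\seen,   & \Sigma; \\
    (2) & \sy{R}\seen \to \seen\sy{R},   & \Sigma; & &
    (6) & \blank\sy{L} \to \sy{S}\seen,  & 1;      \\
    (3) & \sy{R}\blank \to \seen\sy{T},  & \Phi;   & &
    (7) & \sy{T}\sy{F} \to \blank\sy{T}, & 1.      \\
    (4) & \sy{T}\blank \to \sy{L}\blank, & 1;      & & & &
  \end{array}
\]
Let \(h = (1 \otimes Z - \lambda K)/(1+2\lambda)\). By inspection, in a configuration with a
single head at most one rule applies forwards, and at most one backwards.

Let \(q = \lfloor ((k-1)/(3b))^{1/2} \rfloor\). Renumber the sites of a sufficiently long
chain so that it contains \(-q, \ldots, q+k\). Let \(\omega_0\) be the configuration with
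\(\sy{S}\) at site \(0\), with \(\blank\) at all other sites up to \(q\), with \(\sy{F}\) at
\(q+1, \ldots, q+k\), and with \(\seen\) beyond. No rule applies to \(\omega_0\) backwards.
Forwards, the head performs rounds \(j = 1, \ldots, q\).

At the start of round \(j\), the head \(\sy{S}\) is at site \(1-j\), and sites
\(2-j, \ldots, j-1\) hold \(\seen\). Rule~(1), followed by \(2j-2\) uses of rule~(2), carries
the qubit of site \(1-j\) to site \(j-1\). Rule~(3) tests it against the qubit of site \(j\).
Since \(\Phi = \Sigma \Phi\), we regard rule~(3) as a test followed by a swap.
If \(j<q\), then rule~(4) and \(2j-1\) uses of rule~(5) undo all swaps of this round, and
rule~(6) starts the next one. If \(j=q\), then rule~(7) applies \(k\) times and the head stops.

We obtain distinct configurations \(\omega_0, \ldots, \omega_{m+k}\), where
\[
  m = \sum_{j<q} (4j+1) + 2q = 2q^2 + q - 1 \leq 3 q^2
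\]
is the number of steps before the first use of rule~(7). So~\eqref{eq:km} holds for large \(b\).
The span of the \(\omega_t\), tensored with the data space, is invariant under \(H\).

Let \(\Sigma_t\) be the composition of the swaps in the first \(t\) steps. Conjugation by the
unitary \(\sum_t \ket{\omega_t}\bra{\omega_t} \otimes \Sigma_t\) turns the restriction of
\(-\beta H\) into \(\text{const} + b\cJ\), with \(\cJ\) as in~\eqref{eq:J}. Here
\(\Pi_t = \Phi_{1-j,j}\), acting on the qubits of sites \(1-j\) and \(j\), if step \(t\) is
the test of round \(j\). For all other steps \(\Pi_t = 1\). As \(\Sigma_0 = 1\), the operator
\(\tau = \bra{\omega_0} \rho \ket{\omega_0}\) is proportional to~\eqref{eq:tests}.

Let \(\Pi = \prod_{j=1}^q \Phi_{1-j,j}\). All tests occur in the first \(m\) steps.
So~\eqref{eq:tests} equals \(f(m+k)\) on the range of \(\Pi\), and is at most \(f(m)\) on its
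orthogonal complement. By Proposition~\ref{prop:clock} and \(q \leq k\),
\begin{equation}
  \label{eq:oddsb}
  \odds(\tau, \Pi) \leq 4^q \cdot 3 b e^{4b} 8^{-k} \to 0
  \qquad \text{as } b \to \infty
  .
\end{equation}
Hence \(\tr \tau \Pi \geq \frac12 \tr \tau\) for large \(b\). All \(q\) pairs are separated
by bond \(0\). Lemmas~\ref{lemma:filter} and~\ref{lemma:witness} give
\(\SN_0(\rho) \geq \SN_0(\tau) \geq 2^{q-1}\), which proves~(b).

\begin{remark}
  \label{rmk:robust}
  If \(\Lambda^{-1} \rho \leq \rho' \leq \Lambda \rho\), then replacing \(\rho\) by \(\rho'\)
  multiplies the odds in~\eqref{eq:oddsa} and~\eqref{eq:oddsb} by at most \(\Lambda^2\).
  So Theorem~\ref{thm:lower} holds for all such \(\rho'\), with \(b_0\) depending on
  \(\Lambda\).
\end{remark}

\subsection{Separability}
\label{sec:sep}

We turn to the upper bounds. We first reduce separability to positivity of a function.

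Let \(P_1, \ldots, P_{d^2-1}\) be traceless Hermitian operators on \(\bC^d\) with
\(\tr P_a P_{a'} = \delta_{aa'}\). For \(x = (a, \pm)\) put
\[
  R_x = 1 \pm P_a / 2
  \qquad \text{and} \qquad
  E_x = 1/d \pm 2 (d^2-1) P_a
  .
\]
Then \(1/2 \leq R_x \leq 3/2\) and \(\tr E_x = 1\). The trace norm of \(E_x\) is at most
\(1 + 2(d^2-1)\sqrt{d} \leq d^4\).
For a sequence \(x\) of such labels, one per site, let \(R_x\) and \(E_x\) be the tensor
products, and let \(\widehat{O}(x) = \tr O E_x\). With \(\bE\) denoting the uniform average
over \(x\),
\begin{equation}
  \label{eq:frame}
  O = \bE \, \widehat{O}(x) R_x
  \qquad \text{for every operator } O
  .
\end{equation}
On one site this is the expansion of \(O\) in the basis \(1, P_1, \ldots, P_{d^2-1}\), and the
general case follows by linearity. We use three properties:
\begin{itemize}
  \item if \(\widehat{O} \geq 0\), then \(O\) is separable;
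  \item if \(O\) is Hermitian and supported on \(t\) sites, then \(\widehat{O}\) is real and
    \(|\widehat{O}| \leq d^{4t} \|O\|\);
  \item \(\widehat{1} = 1\), and \(\widehat{O O'} = \widehat{O} \, \widehat{O'}\) if \(O\) and
    \(O'\) have disjoint supports.
\end{itemize}

Suppose that \(n = 2rN\), and divide the chain into \emph{cells} \(1, \ldots, 2N\) of \(r\)
consecutive sites each. For \(1 \leq j \leq N\), let \(Q_j\) be the union of those cells among
\(2j-2, \ldots, 2j+3\) which exist. Then \(|Q_j| \leq 6r\), and
\(Q_j \cap Q_{j'} = \emptyset\) if \(|j-j'| \geq 3\).

The next lemma plays the role of the separability criteria in~\cite{BLMT24,BCP26}.

\begin{lemma}
  \label{lemma:positive}
  Let \(X\) be the final value of the solution of \(X'(s) = \sum_{j=1}^N W_j(s) X(s)\),
  \(X(0) = 1\), on a bounded interval. Suppose that each \(W_j\) is piecewise continuous and
  supported on \(Q_j\), with \(\int \|W_j(s)\| \, ds \leq d^{-30r}\).
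  Then \(\widehat{X X^*} > 0\).
\end{lemma}

\begin{proof}
  For \(S \subset \{1, \ldots, N\}\), define \(X_S\) in the same way using only the \(W_j\)
  with \(j \in S\). Set
  \[
    \Delta_S = \sum_{S' \subset S} (-1)^{|S \setminus S'|} X_{S'} X_{S'}^*
    .
  \]
  Then \(X X^* = \sum_S \Delta_S\). Each \(\Delta_S\) is Hermitian and supported on
  \(\bigcup_{j \in S} Q_j\). If \(S\) and \(S'\) are at distance at least \(3\), then
  \(\Delta_{S \cup S'} = \Delta_S \Delta_{S'}\).

  Expand \(X\) and \(X^*\) in Dyson series. By inclusion--exclusion, \(\Delta_S\) is the sum
  of the terms of \(X X^*\) whose set of indices \(j\) is exactly \(S\).
  Write \(\eps = d^{-30r}\). The terms of \(X\) in which each \(W_j\) occurs \(t_j\) times have
  total norm at most \(\prod_j \eps^{t_j} / t_j!\). Thus
  \(\|\Delta_S\| \leq (e^{2\eps} - 1)^{|S|} \leq (4\eps)^{|S|}\), and
  \[
    |\widehat{\Delta}_S| \leq (4 \eps d^{24r})^{|S|} \leq 16^{-|S|}
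    .
  \]

  Fix \(x\). Let \(w_i = \sum_{S \subset \{1, \ldots, i\}} \widehat{\Delta}_S(x)\), with
  \(w_i = 1\) for \(i \leq 0\). We prove by induction that \(w_i \geq w_{i-1}/2 > 0\).
  Splitting each \(S \ni i\) at its last gap of size at least \(3\), we get
  \[
    w_i = w_{i-1} + \sum_I \widehat{\Delta}_I(x) \, w_{\min I - 3}
    ,
  \]
  where \(I\) runs over the sets with maximum \(i\) whose consecutive elements differ by at
  most \(2\). There are at most \(2^{t-1}\) such sets of size \(t\). Each has
  \(\min I - 3 \geq i - 1 - 2t\), so \(0 < w_{\min I - 3} \leq 4^t w_{i-1}\) by the induction
  hypothesis. Hence
  \[
    |w_i - w_{i-1}| \leq w_{i-1} \sum_{t \geq 1} 2^{t-1} 4^t 16^{-t} = w_{i-1}/2
    .
  \]
  This completes the induction, and \(\widehat{X X^*}(x) = w_N > 0\).
\end{proof}

The following argument is that of Contreras-Tejada, Palazuelos and de
Vicente~\cite[Theorem~1]{CPV22}.

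\begin{lemma}
  \label{lemma:cut}
  Let \(M = d^{12r}\), and let \(Y_1, \ldots, Y_M\) be positive definite operators on disjoint
  sets of \(2r\) sites, with \(\|Y_j\| \|Y_j^{-1}\| \leq d^{4r}\). Then \(\bigotimes_j Y_j\) is
  a finite sum of operators \(\bigotimes_j Y'_j\) with all \(Y'_j \geq 0\), where in each
  summand at least one \(Y'_j\) is separable.
\end{lemma}

\begin{proof}
  After rescaling, \(Y_j = 1 + A_j\) with \(0 \leq A_j \leq d^{4r}\). Expand the product.
  Every term except \(\bigotimes_j A_j\) has a factor \(1\), which is separable. Share the
  exceptional term equally among the \(M\) terms with exactly one factor \(1\). These become
  \((1 + A_j/M) \otimes \bigotimes_{i \neq j} A_i\). Since
  \(|\widehat{A}_j| \leq d^{8r} d^{4r} = M\), the operator \(1 + A_j/M\) is separable.
\end{proof}

\subsection{Factorization}
\label{sec:factor}

From now on \(\beta \geq 1\), and
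\[
  z = 2 e^\beta, \qquad \kappa = e^{\beta + z}, \qquad r = \lceil d^{40} e^\beta \rceil
  .
\]
Since \(\log \kappa \leq 3 e^\beta\) and \(r! \geq (r/e)^r\),
\begin{equation}
  \label{eq:r}
  \kappa^8 \leq 2^r
  \qquad \text{and} \qquad
  \kappa^8 z^r / r! \leq (12 d^{-40})^r \leq d^{-36r}
  .
\end{equation}

We need Araki's locality estimate~\cite{A69} with explicit constants.
For the counting argument, compare~\cite{AD20}.

\begin{lemma}
  \label{lemma:araki}
  Let \(H'\) and \(H''\) be sums of some of the terms of \(H\), containing the same terms
  except possibly \(h_i\). Let \(O \in \{1, h_i\}\) and \(|s| \leq \beta/2\). Then
  \(\|e^{sH'} O e^{-sH''}\| \leq \kappa\). Discarding from \(H'\) and \(H''\) all terms not
  supported in \([i-r+1, i+r]\) changes this operator by at most \(\kappa z^r / r!\) in norm.
\end{lemma}

\begin{proof}
  Write \(H' = \sum h'_j\), \(H'' = \sum h''_j\) and \(\cL_j A = h'_j A - A h''_j\). Then
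  \(\|\cL_j\| \leq 2\) and
  \[
    e^{sH'} O e^{-sH''}
    = \sum_{t \geq 0} \frac{s^t}{t!} \sum_{j_1, \ldots, j_t} \cL_{j_t} \cdots \cL_{j_1} O
    .
  \]
  Start with the interval \(\{i, i+1\}\) and add the bonds \(j_1, j_2, \ldots\) to it in turn.
  A term vanishes unless each bond meets the current interval. If this interval has \(q+2\)
  sites, then \(q+1\) bonds lie in it and at most two extend it. So the number of contributing
  sequences with \(q\) extensions is at most \(\nu(t,q)\), where \(\nu(0,q) = \delta_{0q}\),
  \(\nu(t,-1) = 0\) and
  \[
    \nu(t+1,q) = (q+1) \nu(t,q) + 2 \nu(t,q-1)
    .
  \]
  Differentiation in \(y\) verifies that
  \(\sum_t \nu(t,q) y^t / t! = e^y (2 e^y - 2)^q / q!\). Taking \(y = 2|s| \leq \beta\), we see
  that the terms with \(q\) extensions have total norm at most \(e^\beta z^q / q!\).
  Summing over \(q \geq 0\) gives the first claim. A sequence which leaves \([i-r+1, i+r]\) has
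  \(q \geq r\), and \(\sum_{q \geq r} z^q/q! \leq e^z z^r / r!\). This gives the second.
\end{proof}

By Lemma~\ref{lemma:filter}, we may add noninteracting sites and assume that \(n = 2rN\).
Let the \emph{block} \(B_j\), \(1 \leq j \leq N\), consist of cells \(2j-1\) and \(2j\).
Let the \emph{collar} \(C_j\), \(1 \leq j < N\), consist of cells \(2j\) and \(2j+1\).
Let \(V_j\) be the term of \(H\) joining \(B_j\) to \(B_{j+1}\); it lies in the middle of
\(C_j\). Define
\[
  H^0 = \sum_j H_{B_j}, \qquad
  H^0_j = H_{C_j} - V_j, \qquad
  U_j(s) = e^{s H^0_j} e^{-s H_{C_j}}, \qquad
  U(s) = \prod_j U_j(s)
  .
\]
The \(U_j(s)\) act on disjoint collars, and \(\|U_j(s)^{\pm 1}\| \leq \kappa\) for
\(0 \leq s \leq \beta/2\) by Lemma~\ref{lemma:araki}. Write \(U_j = U_j(\beta/2)\),
\(U = U(\beta/2)\), \(G_j = e^{-\beta H_{B_j}/2}\) and \(G = \prod_j G_j\).

\begin{proposition}
  \label{prop:factor}
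  We have \(e^{-\beta H/2} = G U X\), where \(X\) is as in Lemma~\ref{lemma:positive}, with the
  stronger bound \(\int \|W_j(s)\| \, ds \leq d^{-36r}\).
\end{proposition}

\begin{proof}
  Let \(X(s) = U(s)^{-1} e^{s H^0} e^{-sH}\) for \(0 \leq s \leq \beta/2\). Then \(X(0) = 1\)
  and \(e^{-\beta H/2} = G U X(\beta/2)\). Since \(H = H^0 + \sum_j V_j\), differentiation gives
  \(X' = \sum_{j<N} W_j X\), where
  \[
    W_j(s) = U(s)^{-1}
    \bigl( e^{s H^0_j} V_j e^{-s H^0_j} - e^{s H^0} V_j e^{-s H^0} \bigr) U(s)
    .
  \]
  The operator in brackets has norm at most \(\kappa z^r / r!\) by Lemma~\ref{lemma:araki}.
  It is supported on \(B_j \cup B_{j+1}\), which meets only the collars \(C_{j-1}\), \(C_j\) and
  \(C_{j+1}\). So \(W_j(s)\) is supported on \(Q_j\), and \(\|W_j(s)\| \leq \kappa^7 z^r / r!\).
  Set \(W_N = 0\). The bound follows from \(\beta/2 \leq \kappa\) and~\eqref{eq:r}.
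\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\subsubsection{Width}

By Proposition~\ref{prop:factor}, Lemma~\ref{lemma:positive} and~\eqref{eq:frame}, the operator
\(e^{-\beta H} = G U X X^* U^* G\) is a positive combination of the operators
\(G U R_x U^* G\). Fix \(x\). Then \(U R_x U^*\) is the tensor product of positive operators on
the first and last cells and of operators \(Y_j\) on the collars, with
\[
  (1/2)^{2r} \kappa^{-2} \leq Y_j \leq (3/2)^{2r} \kappa^2
  .
\]
By~\eqref{eq:r}, \(\|Y_j\| \|Y_j^{-1}\| \leq 9^r \kappa^4 \leq 16^r \leq d^{4r}\).

Divide the collars into consecutive groups of \(M = d^{12r}\), with fewer than \(M\) left over,
and apply Lemma~\ref{lemma:cut} to each group. We obtain a decomposition of \(U R_x U^*\) in
which each vector is a product across the middle bond of at least one collar in every group.
These bonds lie between blocks, so the property is preserved by \(G\). They cut the chain into
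intervals of at most \(2M\) blocks. Thus
\[
  \ell(\rho) \leq 4 r M \leq d^{14 r}
  ,
\]
which proves~(a).

\subsubsection{Bond dimension}

Let \(\pi\) be the Taylor polynomial of \(e^y\) of degree
\(D = \lceil 50 \beta r \log d \rceil\), and let \(\delta = d^{-36r}\).
For \(|y| \leq \beta r\),
\begin{equation}
  \label{eq:taylor}
  |e^{-y} \pi(y) - 1|
  \leq e^{2\beta r} \Bigl( \frac{e \beta r}{D+1} \Bigr)^{D+1}
  \leq e^{2 \beta r - D} \leq \delta
  .
\end{equation}
Define
\[
  \widetilde{G}_j = \pi(-\beta H_{B_j}/2)
  \qquad \text{and} \qquad
  \widetilde{U}_j = \pi(\beta H^0_j/2) \, \pi(-\beta H_{C_j}/2)
  ,
\]
and let \(\widetilde{G}\), \(\widetilde{U}\) be their products over \(j\). All three arguments
of \(\pi\) are Hermitian with norm at most \(\beta r\). By~\eqref{eq:taylor},
\(\|G_j^{-1} \widetilde{G}_j - 1\| \leq \delta\), and
\(\widetilde{U}_j = (1+A) U_j (1+A')\) with \(\|A\|, \|A'\| \leq \delta\). So
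\(\|U_j^{-1} \widetilde{U}_j - 1\| \leq 3 \kappa^2 \delta\). Using the power series for the
logarithm, write
\[
  \widetilde{G}_j^{-1} G_j = e^{\Gamma_j},
  \qquad
  \widetilde{U}_j^{-1} U_j = e^{\Theta_j},
  \qquad
  \|\Gamma_j\| \leq 2 \delta,
  \qquad
  \|\Theta_j\| \leq 6 \kappa^2 \delta
  ,
\]
with \(\Gamma_j\) supported on \(B_j\) and \(\Theta_j\) on \(C_j\). By
Proposition~\ref{prop:factor},
\[
  e^{-\beta H/2} = \widetilde{G} \widetilde{U} \widetilde{X},
  \qquad \text{where} \quad
  \widetilde{X} = \exp \Bigl( \sum_j \Theta_j \Bigr)
  \exp \Bigl( \sum_j U^{-1} \Gamma_j U \Bigr) X
  .
\]

The operator \(U^{-1} \Gamma_j U\) is supported on \(Q_j\) and has norm at most
\(2 \kappa^4 \delta\). Thus \(\widetilde{X}\) is obtained by continuing the differential
equation for \(X\) for two more units of time, first with \(W_j = U^{-1} \Gamma_j U\) and then
with \(W_j = \Theta_j\), where \(\Theta_N = 0\). In total,
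\[
  \int \|W_j(s)\| \, ds \leq (1 + 8 \kappa^4) d^{-36r} \leq d^{-30r}
  .
\]
By Lemma~\ref{lemma:positive}, \(\widetilde{X} \widetilde{X}^*\) is separable. Hence \(\rho\)
has a decomposition into vectors \(\widetilde{G} \widetilde{U} \phi\), where each \(\phi\) is a
product over all sites.

A bond lies inside at most one block and at most one collar. So at most three of the
polynomial factors of \(\widetilde{G} \widetilde{U}\) act across it.
By Lemma~\ref{lemma:rank},
\[
  \log \chi(\rho) \leq 3 \bigl( 4 \lceil \sqrt{D} \, \rceil + 2 \bigr) \log \bigl( d (D+1) \bigr)
  .
\]
For fixed \(d\) we have \(D = O(\beta e^\beta)\), and~(b) follows.

\appendix

\section{Schmidt rank of polynomials}

The \emph{rank} of an operator across a bond is the least number of terms in a representation
\(\sum_a A_a \otimes B_a\), with \(A_a\) and \(B_a\) acting on the two sides. An operator
multiplies the Schmidt rank of a vector by at most its own rank.

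The following estimate and its proof are due to Arad, Kitaev, Landau and
Vazirani~\cite{AKLV13}. We record the argument with explicit constants.

\begin{lemma}
  \label{lemma:rank}
  Let \(H\) be a nearest neighbour Hamiltonian, \(\pi\) a polynomial of degree \(D \geq 1\), and
  \(s = \lceil \sqrt{D} \, \rceil\). The rank of \(\pi(H)\) across any bond is at most
  \((d(D+1))^{4s+2}\).
\end{lemma}

\begin{proof}
  Fix a bond \(i\). Adding noninteracting sites, we may assume that the bonds in
  \(I = \{i, \ldots, i+s-1\}\) exist. For \(t \leq D\) and commuting variables \(y_j\), expand
  \[
    \Bigl( \sum_{j \notin I} h_j + \sum_{j \in I} y_j h_j \Bigr)^t
    = \sum_\alpha O_\alpha y^\alpha
    .
  \]
  Then \(H^t = \sum_\alpha O_\alpha\), with at most \((D+1)^s\) terms. For each \(\alpha\)
  there is \(j \in I\) with \(\alpha_j \leq D/s \leq s\).

  The coefficient of \(y_j^{\alpha_j}\) is a polynomial in the other \(s-1\) variables, of
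  degree at most \(D\) in each. By interpolation, \(O_\alpha\) is a linear combination of
  \((D+1)^{s-1}\) of its values. Each value is the coefficient of \(y_j^{\alpha_j}\) in
  \((A + y_j h_j + B)^t\), where \(A\) and \(B\) act on opposite sides of bond \(j\) and so
  commute. This coefficient is a linear combination of at most \((D+1)^{2s+2}\) words
  \[
    A^{p_0} B^{q_0} h_j A^{p_1} B^{q_1} h_j \cdots h_j A^{p_{\alpha_j}} B^{q_{\alpha_j}}
    .
  \]
  Each word has rank at most \(d^{2s}\) across bond \(j\). Moving the cut by one site multiplies
  the rank by at most \(d^2\), so the rank across bond \(i\) is at most \(d^{4s}\).
  Summing over the words, the interpolation points, \(\alpha\) and \(t\) gives the bound
  \((D+1)^{4s+2} d^{4s}\).
\end{proof}

\end{document}
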